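\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\sR}{\mathsf R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}
\title{Pure contact terms and parity-odd trace anomalies\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a parity-odd trace anomaly cannot be carried by pure contact term
correlators, in any dimension $d\ge2$ and for any background of metric, gauge
fields and neutral marginal couplings. The local Ward identities force a
correlator of the untraced energy-momentum tensor to have a tail $|x|^{-d-1}$,
which we compute exactly. The whole parity-odd anomaly vanishes if the theory
can be defined on the sphere, or if it is reflection positive and its
energy-momentum tensor creates no massless state. It vanishes for Weyl fermions
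in every even $d\ge4$. For the metric we also prove a converse: in even $d\ge4$
a solution of the Wess-Zumino condition is the anomaly of a diffeomorphism
invariant functional near the round sphere if and only if it is parity-even.
\end{abstract}

\section{Introduction}\label{s:intro}

A renormalized correlator is a distribution. Besides its value at separated
points it may contain partially local terms, supported where some of the points
meet, and pure contact terms, supported where all of them meet. Bonora and Lima
de Souza \cite{BL} drew attention to conformal correlators that consist of the
last kind only, and gave two examples. One generates the Chern-Simons (CS)
action in 3d. The other, based on \cite{BGL}, is a Pontryagin density in the
trace of the energy-momentum (e.m.) tensor of a Weyl fermion in 4d. They
conjectured that this anomaly reappears if one regularizes the untraced
correlator and then restores covariance, and they stated that analogous
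anomalies exist in $4k$ dimensions.

The 4d case has been much studied since. For the free Weyl fermion several
calculations give a vanishing coefficient \cite{BM,FZ,AFF,AM}. The same
conclusion has been reached for theories compatible with dimensional
regularization \cite{LQZ} and by an on-shell bootstrap \cite{KLO}. On the other
hand the anomaly can be reproduced by partially local terms \cite{Nak,CLM}. The
work closest to ours is that of Corian\`o and Lionetti \cite{CL}. They impose
conservation and the full conformal Ward identities on the 4d correlators
$\langle JJT\rangle$ and $\langle TTT\rangle$. They exclude the Abelian term
$F\tilde F$ and outline an argument against $R\tilde R$, whose details are left
to a later article. In 2d the parity-odd terms made of marginal couplings were
excluded in \cite{Gomis}.

Each of these results is tied to a particular dimension. In $d=4k$ the
Pontryagin densities first appear in the $(2k+1)$-point function, which for
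$k>1$ is not fixed by conformal symmetry. Here we treat all dimensions at once,
without solving for any correlator. There are three results.

(A) Any nonzero parity-odd trace anomaly produces an explicit tail $|x|^{-d-1}$
in a correlator of the untraced e.m. tensor. So it is never a pure contact
effect. This uses neither unitarity nor conformal invariance of the vacuum.

(B) The entire parity-odd anomaly vanishes under any one of three conditions:
decay faster than $|x|^{-d-1}$, existence of the theory on the sphere, or
reflection positivity with no massless pole in $\langle TT\rangle$. This covers
all products of Pontryagin forms, the non-Abelian and mixed terms, and the
terms with marginal couplings. The exponent $d+1$ is optimal.

(C) For anomalies made of the metric, parity is the only obstruction to
integrating a solution of the Wess-Zumino condition near the round sphere.

Section \ref{s:flux} derives the special conformal Ward identity, keeping its
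surface term. Section \ref{s:odd} applies it to the parity-odd sector and
obtains (A). Section \ref{s:pont} contains (B) and the case of Weyl fermions,
and section \ref{s:even} contains (C).

\section{Conformal invariance and the flux at infinity}\label{s:flux}

We work in Euclidean $\mathbb R^d$, $d\ge2$. The background consists of a
metric $g=\delta+h$, a gauge potential $A$ with curvature $F$, and gauge
neutral marginal couplings $\lambda^I=\lambda_0^I+\ell^I$. The last two may be
absent. The sources $\phi=(\ell,A,h)$ are smooth and compactly supported. The
generating functional of connected correlators is the formal series
\begin{equation}
W[\phi]=\sum_{n\ge1}\frac1{n!}\,W_n(\phi,\ldots,\phi).
\end{equation}
We assume that the $W_n$ are distributions, possibly complex, invariant under
translations and rotations. They include all local and partially local terms.
We also assume the local Ward identities
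\begin{equation}\label{WI}
\delta_\xi W=0,\qquad \delta_\sigma W=\int\sigma\,\cA
\end{equation}
for \emph{compactly supported} $\xi$ and $\sigma$. Here $\delta_\xi$ is the Lie
derivative of the background, $\delta_\sigma g=2\sigma g$, and
$\delta_\sigma A=\delta_\sigma\lambda=0$. The trace anomaly $\cA$ is the volume
form times a gauge invariant scalar of dimension $d$. This scalar is a sum of
complete contractions of $\nabla\lambda$, $F$, the Riemann tensor and their
covariant derivatives, with coefficients depending smoothly on $\lambda$. In
particular the trace is a c-number and contains no operator. We write $\cA_n$
for the part of $\cA$ multilinear in $n$ sources $\phi_1,\ldots,\phi_n$. The
gauge Ward identity will never be used, so gauge anomalies are allowed.
Gravitational anomalies are added in section \ref{ss:grav}.

\subsection{The Ward identity with its surface term}

Take $\phi_1,\ldots,\phi_n$, $n\ge1$, supported in the ball $|x|<L$. For metric
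perturbations $f$ supported in $|x|>L$ define $t^{\mu\nu}$ by
\begin{equation}\label{t}
t(f)\equiv\frac12\int d^dx\;t^{\mu\nu}f_{\mu\nu}
=W_{n+1}(f,\phi_1,\ldots,\phi_n).
\end{equation}
Thus $t^{\mu\nu}(x)$ is the correlator of $T^{\mu\nu}(x)$ with $n$ smeared
operators. Using (\ref{WI}) with $\xi$ and $\sigma$ supported in $|x|>L$, we
see that it is conserved and traceless.

Let $\xi$ be a conformal Killing vector,
$\partial_\mu\xi_\nu+\partial_\nu\xi_\mu=2\sigma_\xi\delta_{\mu\nu}$. We need
the translations $\xi=b$, with $\sigma_\xi=0$, and the special conformal
transformations (SCTs)
\begin{equation}\label{sct}
\xi^\mu=(b\cdot x)\,x^\mu-\tfrac12x^2b^\mu,\qquad \sigma_\xi=b\cdot x .
\end{equation}
Choose a compactly supported function $\chi$ equal to 1 on a neighborhood of
$|x|\le L$. The outward flux of the conserved current $t^{\mu\nu}\xi_\nu$ is
\begin{equation}
Q_\xi=-\int d^dx\;t^{\mu\nu}\xi_\mu\partial_\nu\chi ,
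\end{equation}
and does not depend on $\chi$. The transformation
$\delta_{\chi\xi}-\delta_{\chi\sigma_\xi}$ is allowed in (\ref{WI}). It shifts
the flat metric by $\xi_\mu\partial_\nu\chi+\xi_\nu\partial_\mu\chi$, and acts
on the sources in the ball by
\[
D_\xi(\ell,A,h)=(\mathcal L_\xi\ell,\ \mathcal L_\xi A,\
\mathcal L_\xi h-2\sigma_\xi h).
\]
The part of (\ref{WI}) multilinear in the $\phi_i$ is therefore
\begin{equation}\label{master}
Q_\xi=\sum_{i=1}^nW_n(\phi_1,\ldots,D_\xi\phi_i,\ldots,\phi_n)
+\int\sigma_\xi\,\cA_n .
\end{equation}
The familiar anomalous conformal Ward identity is (\ref{master}) with
$Q_\xi=0$. We do not assume it. For translations the right hand side vanishes
by hypothesis. For SCTs we write $Q_\xi=b\cdot q$, which defines a vector $q$.

\subsection{The vector harmonic}

The vector $q$ determines one partial wave of $t$ completely. Let
\begin{equation}\label{proj}
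\Pi t=d\int_{O(d)}dO\;(\tr O)\;Ot
\end{equation}
be the projection of $t$ on the vector representation, where $dO$ is the
normalized Haar measure. Translations and SCTs both transform as vectors, and
$\chi$ can be taken radial. So $\Pi t$ has the same fluxes as $t$ for both.

Put $r=|x|$ and $\hat x=x/r$. Under the stabilizer $O(d-1)$ of $\hat x$, a
vector and a traceless symmetric tensor have exactly two irreducible components
in common, a scalar and a transverse vector. Hence
\[
(\Pi t)_{\mu\nu}=(\alpha\cdot\hat x)\,
\frac{d\,\hat x_\mu\hat x_\nu-\delta_{\mu\nu}}{d-1}
+\hat x_\mu\beta^\perp_\nu+\hat x_\nu\beta^\perp_\mu ,
\]
where $\alpha(r)$, $\beta(r)$ are vector valued distributions and
$\beta^\perp=\beta-(\beta\cdot\hat x)\hat x$. The vector field (\ref{sct})
equals $\frac12r^2\big((b\cdot\hat x)\hat x-b^\perp\big)$. If $S_d$ is the area
of the unit sphere in $\mathbb R^d$, the two fluxes through the sphere of
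radius $r$ give
\[
\frac{S_d\,r^{d-1}}{d}\big(\alpha+(d-1)\beta\big)=0,\qquad
\frac{S_d\,r^{d+1}}{2d}\big(\alpha-(d-1)\beta\big)=q .
\]
Therefore $\alpha=-(d-1)\beta=d\,q/(S_d\,r^{d+1})$. Let $G$ be the Green
function, $-\square G=\delta$. Away from the origin
$\partial_\mu\partial_\nu G=(d\,\hat x_\mu\hat x_\nu-\delta_{\mu\nu})/(S_dr^d)$,
so the solution can be written as
\begin{equation}\label{tail}
(\Pi t)_{\mu\nu}=-\frac1{d-1}\,q^\rho\,
\partial_\mu\partial_\nu\partial_\rho G,\qquad |x|>L .
\end{equation}
This is an exact equality in the whole exterior region. For $d=3$ the tensor
(\ref{tail}) is one of the solutions of Bowen and York \cite{BY}.

\section{Parity-odd correlators and the dipole tail}\label{s:odd}

Let $\pi$ be a reflection, acting on the sources as on ordinary tensors, and
set $W^\odd[\phi]=\frac12(W[\phi]-W[\pi\phi])$. The theory need not have any
parity symmetry. Our assumptions are linear in $W$ and covariant under $\pi$.
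So they hold for $W^\odd$, with $\cA$ replaced by the part $\cA^\odd$ that
contains one $\epsilon$ tensor. We denote the corresponding quantities by
$t^\odd$ and $q^\odd$. Our aim is to compute $q^\odd$.

\subsection{The odd part of the anomaly}\label{ss:form}

We first find the form of $\cA^\odd$, by the index counting used in Gilkey's
theorem \cite{ABP}. At the origin of normal coordinates, and in radial gauge,
each term is a complete contraction of $\epsilon$ with factors
\[
\partial^j\lambda\ \ (j\ge1),\qquad \partial^jA\ \ (j\ge1),\qquad
\partial^jg\ \ (j\ge2),
\]
of dimensions $j$, $j+1$ and $j$. Derivatives commute and $g$ is symmetric, so
these factors can absorb at most $1$, $2$ and $2$ indices of $\epsilon$. No
factor absorbs more indices than its dimension. But there are $d$ indices and
the total dimension is $d$. Hence every factor has the lowest value of $j$ and
absorbs the maximal number of indices.

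The factors are then the forms $d\lambda$, $F$ and
$\partial_\alpha\partial_\mu g_{\beta\nu}\,dx^\mu\wedge dx^\nu
=-\sR_{\alpha\beta}$, where $\sR$ is the curvature 2-form. The remaining
indices $\alpha,\beta$ are contracted among themselves. So
\begin{equation}\label{form}
\cA^\odd=\sum\Omega_{n_0n_1n_2}(\lambda)\big(
\underbrace{d\lambda,\ldots,d\lambda}_{n_0};
\underbrace{F,\ldots,F}_{n_1};
\underbrace{\sR,\ldots,\sR}_{n_2}\big),
\end{equation}
where the sum runs over
\begin{equation}\label{crit}
n_0+2n_1+2n_2=d .
\end{equation}
Each $\Omega$ is a multilinear form. It is alternating in the first group of
arguments, symmetric in each of the other two, and $O(d)$ invariant in the
last. The Pfaffian does not occur, since it needs a second $\epsilon$ and gives
the parity-even Euler density.

We call a set of $n=n_0+n_1+n_2$ sources \emph{critical} if it consists of
$n_0$ couplings, $n_1$ gauge potentials and $n_2$ metric perturbations obeying
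(\ref{crit}). A term of (\ref{form}) of type $(n_0',n_1',n_2')$ contributes to
$\cA_n^\odd$ only if $n_i'\le n_i$ for all $i$, and (\ref{crit}) then forces
equality. So for critical sources $\cA_n^\odd$ is $n_0!\,n_1!\,n_2!$ times
$\Omega_{n_0n_1n_2}(\lambda_0)$, evaluated on $d\ell_i$, $dA_i$ and the
linearized curvatures
\begin{equation}\label{lin}
\sR_{\alpha\beta}=d\omega_{\alpha\beta},\qquad
\omega_{\alpha\beta}=\tfrac12(\partial_\beta h_{\alpha\nu}
-\partial_\alpha h_{\beta\nu})\,dx^\nu .
\end{equation}

\subsection{The $n$-point correlator}\label{ss:count}

For critical sources $W_n^\odd=0$, contact terms included. To see this,
contract the index of each current with a polarization vector $z_i$, and both
indices of each e.m. tensor with one vector $z_i$. By translation invariance
$W_n$ becomes a distribution in $n-1$ position differences and $n_1+n_2$
polarizations. By (\ref{crit}) these are $d-1$ vectors in all.

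The distribution is $SO(d)$ invariant, so its value on a test function depends
only on the $SO(d)$ average of that function. Any $d-1$ vectors lie in a
hyperplane and are fixed by a reflection, so this average is $O(d)$ invariant.
A test function and its mirror image thus have the same average, which proves
the claim.

The operator $D_\xi$ preserves the type of each source. The sum in
(\ref{master}) therefore drops out of the odd sector, and we are left with
\begin{equation}\label{dipole}
q^{\odd\,\mu}=m^\mu\equiv\int x^\mu\,\cA_n^\odd .
\end{equation}
The odd special conformal flux is the dipole moment of the anomaly.

\subsection{The dipole moment}\label{ss:dipole}

The form $\cA_n^\odd$ is exact, so its integral vanishes and dilatations do not
detect it. We now show that its dipole moment does not vanish identically
whenever $\Omega\equiv\Omega_{n_0n_1n_2}(\lambda_0)\ne0$.

Take sources of the form $\ell=w_i\varphi_i$, $A_\mu=a_iz_{i\mu}\varphi_i$ and
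$h_{\mu\nu}=z_{i\mu}z_{i\nu}\varphi_i$. Here $\varphi_i$ are test functions,
$w_i$ are directions in coupling space and $a_i$ are Lie algebra elements. For
a plane wave, (\ref{lin}) gives
$\sR_{\alpha\beta}=\frac12(k_\alpha z_\beta-k_\beta z_\alpha)\,
(k\cdot dx)\wedge(z\cdot dx)\,e^{ik\cdot x}$.
Up to a nonzero constant, the vertex of $\cA_n^\odd$ in momentum space is then
\[
\det(k_1,\ldots,k_n,z_{n_0+1},\ldots,z_n)\;\Omega(w;a;k\wedge z),
\]
where $k\wedge z$ stands for the bivectors $k_i\wedge z_i$ of the metric legs.
In the determinant we may replace $k_1$ by the total momentum $K=\sum_ik_i$.
The dipole moment is the derivative with respect to $K$ at $K=0$, so
\begin{equation}\label{mom}
b\cdot m\propto\int\prod_id^dk_i\,\tilde\varphi_i(k_i)\;\delta(K)\,
\det(b,k_2,\ldots,k_n,z_{n_0+1},\ldots,z_n)\;\Omega(w;a;k\wedge z).
\end{equation}
If this vanished for all sources, the product of the last two factors would be
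the zero polynomial on the subspace $K=0$. The determinant is not zero there,
because its $d$ arguments are independent variables. It remains to show that
$\Omega(w;a;k\wedge z)$ is not zero there either.

If $n_0+n_1>0$, the condition $K=0$ does not constrain the momenta of the
metric legs. The bivectors $k\wedge z$ span $\mathfrak{so}(d)$, and the claim
follows by multilinearity.

If $n_0=n_1=0$, then $d$ is even and $\Omega$ is an $O(d)$ invariant polynomial
on $\mathfrak{so}(d)$. Let $H_c=e_{2c-1}\wedge e_{2c}$, with $e_\mu$ the
standard basis. Every antisymmetric matrix is conjugate to some
$\sum_cy_cH_c$, so $\Omega$ restricts to a nonzero polynomial in the $y_c$.
Invariance under reflections makes it even in each $y_c$. Any of its nonzero
monomials therefore gives
\[
\Omega(H_{c_1},H_{c_1},H_{c_2},H_{c_2},\ldots)\ne0 .
\]
Give the two legs of the $j$-th pair the values
$(k,z)=\pm(e_{2c_j-1},e_{2c_j})$. Both bivectors equal $H_{c_j}$ and the
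momenta add up to zero, as required.

Combining this with (\ref{tail}) and (\ref{dipole}) we obtain the first result.

\medskip\noindent
{\bf (A)} \emph{Under the assumptions of section \ref{s:flux}, for every
critical set of sources supported in $|x|<L$,
\begin{equation}\label{A}
(\Pi t^\odd)_{\mu\nu}(x)=-\frac1{d-1}
\Big(\int y^\rho\,\cA_n^\odd(y)\Big)\,
\partial_\mu\partial_\nu\partial_\rho G(x),\qquad |x|>L .
\end{equation}
The right hand side vanishes for all critical sources if and only if all the
coefficients $\Omega(\lambda_0)$ in (\ref{form}) vanish. In particular, if the
parity-odd correlators are pure contact terms, there is no parity-odd trace
anomaly.}

\subsubsection{A few remarks}\label{ss:remarks}

For the 4d Pontryagin density the polynomial in (\ref{mom}) is proportional to
\[
\det(b,k,z_1,z_2)\,\big[k^2\,z_1\cdot z_2-(k\cdot z_1)(k\cdot z_2)\big].
\]
So the obstruction is already visible in the SCT identity of the 2-point
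function. The vanishing of the odd 2-point functions in 4d is also used in
\cite{CL}, where the SCT identity is imposed on the 3-point functions. Since
the odd part of $\langle TTT\rangle$ vanishes at separated points in a 4d CFT
\cite{Stanev}, the tail would there have to come from a partially local term.
This is the pole found in \cite{Nak,CLM}.

The local identities (\ref{WI}) do not by themselves forbid the anomaly. For
$d\ge3$ let $\psi$ be the perturbative solution of
$\big(-\square_g+\frac{d-2}{4(d-1)}R\big)\psi=0$ that tends to 1 at infinity,
as in \cite{FV}. Then $\tau=-\frac2{d-2}\log\psi$ is a scalar with
$\delta_\sigma\tau=\sigma$. The forms (\ref{form}) are Weyl invariant, because
the Pontryagin forms are \cite{CS}. So $W=\int\tau\,\cA^\odd$ satisfies all the
assumptions of section \ref{s:flux}, for any gauge invariant choice of the
$\Omega$'s. This is a variant of Nakayama's construction \cite{Nak}. To first
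order $\tau=\frac1{2(d-1)}G*R$, which gives
\[
t_{\mu\nu}=\frac1{d-1}\,\partial_\mu\partial_\nu\,(G*\cA_n^\odd),
\qquad |x|>L .
\]
The dipole term of this expression reproduces (\ref{A}), coefficient included.
The example also shows that a decay $O(|x|^{-d-1})$ is compatible with any odd
anomaly.

Finally, the CS correlators in odd dimensions start at $2n_1+2n_2=d+1$. They
depend on $d$ vectors, one more than the argument of section \ref{ss:count}
allows, and they carry no trace anomaly. The first example of \cite{BL} is
therefore unaffected.

\section{The Pontryagin trace anomaly and its analogues}\label{s:pont}

We now give three independent conditions that exclude a dipole moment. Then we
allow for gravitational anomalies and treat the Weyl fermion.

\subsection{Three sufficient conditions}\label{ss:three}

\paragraph{(a) Decay.} Suppose that for critical sources
$t^\odd(x)=o(|x|^{-d-1})$ at large $|x|$. The average (\ref{proj}) obeys the
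same bound, so (\ref{A}) gives $m=0$. This is much less than is normally
required of a CFT, where a primary of dimension $d$ decays as $|x|^{-2d}$.

\paragraph{(b) The sphere.} Suppose that the theory is defined on $S^d$. By
this we mean that $W$ has an expansion in distributions around every metric
conformal to the round one (with $A=0$, $\lambda=\lambda_0$), and that
(\ref{WI}) holds for all smooth $\xi$ and $\sigma$. In stereographic
coordinates choose such a metric $\hat g$, equal to $\delta$ on a ball $B$
centered at the origin. Every conformal Killing vector used below extends to
the sphere, with $\mathcal L_\xi\hat g=2\hat\sigma\hat g$ and
$\hat\sigma=\sigma_\xi$ on $B$. The transformation
$\delta_\xi-\delta_{\hat\sigma}$ leaves $\hat g$ fixed. For sources in $B$ it
gives (\ref{master}) with $Q_\xi=0$.

Taking $\xi$ to be a translation or a rotation, we learn that $W_n$ is
invariant under infinitesimal Euclidean motions on $B^n$. This set is convex,
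so $W_n$ depends only on the position differences, which range over an $O(d)$
invariant open set. Section \ref{ss:count} then applies, and the odd part of
the SCT identity reads $m=0$. By scaling, the sources of section
\ref{ss:dipole} can be placed inside $B$. This is an obstruction of
Kazdan-Warner type; see \cite{GO} for the general principle behind such
identities.

\paragraph{(c) Reflection positivity.} Here we assume nothing about the action
of SCTs on the vacuum. Fix a unit vector $e$ and let $\theta$ be the reflection
in the plane $e\cdot x=L$. We assume reflection positivity \cite{OS} for the
renormalized correlators. That is, products of operators smeared on one side of
such a plane define vectors in a Hilbert space, and their scalar products are
the correlators with the reflected products.

For $f$ supported in $e\cdot x>L$ let $|f\rangle$ be the vector created by the
e.m. tensor, so that $\langle f|f\rangle=W_2(\theta\bar f,f)$. Let
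$\mathcal H_T$ be the closed span of these vectors. Translations along $e$ and
parallel to the plane act on it as $e^{-sH}$ and $e^{i{\bf a}\cdot{\bf P}}$,
with $H\ge0$. We assume that $\langle TT\rangle$ has no massless pole. This
means that the joint spectral measure $\mathsf E$ of $(H,{\bf P})$ on
$\mathcal H_T$ gives no weight to the cone $E^2={\bf p}^2$. The assumption
holds for the usual conformal 2-point function in $d\ge3$, whose spectral
density is a polynomial times the locally integrable function
$(E^2-{\bf p}^2)^{d/2-2}$ inside the cone.

The connected correlator $t(f)$ is the scalar product of $|f\rangle$ with a
finite linear combination of products of the other $n$ insertions. The Schwarz
inequality gives
\begin{equation}\label{schwarz}
|t(f)|^2\le C\,W_2(\theta\bar f,f).
\end{equation}
The constant $C$ is a correlator of the sources with their mirror images. It is
continuous in $e$, so one constant works for all $e$. For $d\ge4$ the 2-point
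function of the e.m. tensor depends on three vectors, so it is $O(d)$ invariant
by the argument of section \ref{ss:count}. For $d<4$ we replace it by its sum
with its mirror image, which preserves both (\ref{schwarz}) and the absence of
a massless pole. Then every $Ot$ satisfies (\ref{schwarz}), and so does
$\Pi t$, with a larger constant. Hence $\Pi t(f)=\langle\Psi|f\rangle$ for some
$\Psi\in\mathcal H_T$.

By (\ref{tail}) the tensor $\Pi t$ is harmonic, so
$\langle\Psi|\square f\rangle=0$. Moreover
$|\square f\rangle=(H^2-{\bf P}^2)|f\rangle$. Apply this to all translates of
$f$, and put $d\mu=\langle\Psi|d\mathsf E|f\rangle$. We find
\[
\int d\mu(E,{\bf p})\;(E^2-{\bf p}^2)\,e^{-sE+i{\bf a}\cdot{\bf p}}=0
\qquad\text{for all } s\ge0 \text{ and all }{\bf a}.
\]
By uniqueness of the Fourier-Laplace transform, $\mu$ is concentrated on the
cone. So $\mu=0$, and $\Pi t$ vanishes in the half-space. By (\ref{tail}),
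$q=0$ for all sources. In particular
$m=\frac12\big(q[\phi]-\pi q[\pi\phi]\big)=0$. The reasoning is in the spirit
of Goldstone's theorem and of the anomaly pole argument of \cite{CG}.

In all three cases section \ref{ss:dipole} completes the proof of the second
result.

\medskip\noindent
{\bf (B)} \emph{Each of the conditions (a), (b), (c) implies that all the
coefficients $\Omega(\lambda_0)$ vanish. If one of them holds at every value of
the marginal couplings, then $\cA^\odd=0$ identically.}

\subsection{Gravitational anomalies}\label{ss:grav}

In a chiral theory it may be impossible to impose $\delta_\xi W=0$. With the
standard consistent gravitational and mixed anomalies \cite{BZ}, the identities
(\ref{WI}) become
\begin{equation}\label{WIa}
\delta_\xi W=\int\tr(v\,Y),\qquad
\delta_\sigma W=\int\sigma\cA+\int\tr(\delta_\sigma\Gamma\wedge X).
\end{equation}
Here $v^\alpha{}_\beta=\partial_\beta\xi^\alpha$, $\Gamma$ is the Christoffel
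1-form, $X$ is the Bardeen-Zumino form, and $\cA$ is the trace of the covariant
e.m. tensor. The local forms $X$ and $Y$ descend from an anomaly polynomial of
degree $d/2+1$ in $F$ and $\sR$, in which $\sR$ enters through the traces
$\tr\sR^{2j}$. They start at order $d/2$ in $(A,h)$. At that order $Y$ and $dX$
are linear combinations of forms $\sR^{2j-1}\wedge P$, where $P$ is a
polynomial in the curvatures and all curvatures are linearized.

The new terms do not affect the exterior region or translations, so
(\ref{tail}) still holds. For critical sources $n_1+n_2\le d/2$, so only the
lowest order of $X$ and $Y$ can enter (\ref{master}). For an SCT in flat space
\[
v_{\alpha\beta}=(b\cdot x)\delta_{\alpha\beta}+x_\alpha b_\beta
-b_\alpha x_\beta,\qquad \delta_{\sigma_\xi}\Gamma=dv .
\]
After an integration by parts, both new terms are combinations of
\begin{equation}\label{extra}
\int\tr(v\,\sR^{2j-1})\wedge P
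=-2\int x^\alpha(\sR^{2j-1})_{\alpha\beta}\,b^\beta\wedge P ,
\end{equation}
where we used the antisymmetry of $\sR^{2j-1}$. From (\ref{lin}),
\[
x^\alpha\sR_{\alpha\gamma}
=d\big(x^\alpha\omega_{\alpha\gamma}+\tfrac12h_{\gamma\nu}\,dx^\nu\big).
\]
The primitive has compact support and the other factors in (\ref{extra}) are
closed, so the integral vanishes. Thus (\ref{dipole}) is unchanged. Result (A),
and cases (a) and (c) of (B), hold with (\ref{WIa}) in place of (\ref{WI}).

\subsection{Weyl fermions}\label{ss:weyl}

Consider free Weyl fermions in even $d\ge4$, in any representation of the gauge
algebra. The coupling to the sources is a first order differential operator
$V$ supported in $|x|<L$, and the correlators are one-loop diagrams. Unless all
its vertices coincide, a loop has at least one propagator at separated points.
Locally it is then a smooth function times an open chain of propagators, which
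is a well defined distribution. Renormalization by local counterterms in the
sources changes the diagram only where all the points coincide. So it does not
change $t$.

For $|x|>L$, therefore, $t(x)$ is a finite sum of terms
\[
\int d^dy\,d^dy'\;\tr\big[N\;\partial^iS(x-y)\,M(y,y')\,
\partial^jS(y'-x)\big],\qquad i+j=1 .
\]
Here $N$ is a constant matrix, $S$ is the free propagator and $M$ is the kernel
of a chain $VSV\cdots SV$. The distribution $M$ has compact support, hence
finite order, and $\partial^kS=O(|x|^{1-d-k})$. It follows that
\begin{equation}
t(x)=O(|x|^{1-2d}).
\end{equation}
Since $2d-1>d+1$ for $d>2$, condition (a) holds. Weyl fermions have no
parity-odd trace anomaly in any even $d\ge4$, in any scheme in which (\ref{WI})
or (\ref{WIa}) holds.

\subsection{Comments on the Pontryagin anomaly}

The conjecture of \cite{BL} is thus false, in agreement with the 4d
calculations quoted in the introduction. The proposed pure contact anomalies in
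$4k$ dimensions, and the mixed ones, do not exist either. We stress that our
trace anomaly is the Weyl variation of the same functional that defines the
conserved e.m. tensor. We have not recomputed the triangle of \cite{BL}, in
which the trace is taken before regularizing. What we have shown is that its
value cannot be the trace of a conserved correlator of that model.

A pure contact correlator with a Pontryagin trace does exist if conservation is
given up. Let $\mathcal P$ be any form of the type (\ref{form}). The local
functional $W_{\mathcal P}=\frac1d\int\log\sqrt g\;\mathcal P$ satisfies
\[
\delta_\sigma W_{\mathcal P}=\int\sigma\,\mathcal P,\qquad
\delta_\xi W_{\mathcal P}=\frac1d\int(\partial\cdot\xi)\,\mathcal P .
\]
Suppose a scheme obeys (a) and violates covariance by this amount. Applying (B)
to $W-W_{\mathcal P}$ shows that its odd trace anomaly is exactly $\mathcal P$.
One counterterm then removes both.

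Result (B) also constrains conformal manifolds. With neutral couplings it
excludes the 3d terms of type $(d\lambda)^3$ and $d\lambda\wedge F$, and the 4d
terms of type $(d\lambda)^4$ and $(d\lambda)^2\wedge F$. All of these satisfy
the Wess-Zumino condition. In 2d it reproduces the exclusion of
$B_{IJ}\,d\lambda^I\wedge d\lambda^J$ found in \cite{Gomis}.

\section{The parity-even anomalies}\label{s:even}

Existence on the sphere is a stronger requirement than the Wess-Zumino
condition. One may ask whether it also removes some parity-even anomalies,
which are numerous in high dimensions. For the metric alone it does not. Let
$d\ge4$ be even. We use four known results.

(i) Every solution of the Wess-Zumino condition is the sum of a multiple of the
Euler density, a pointwise Weyl invariant density $I\,dv_g$, and the Weyl
variation of a local covariant functional \cite{Boul}.

(ii) Let $\tilde g=2\rho\,du^2+2u\,du\,d\rho+u^2g_\rho$ be the ambient metric
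of $g$. Every parity-even Weyl invariant $I$ of dimension $d$ is the value at
$u=1$, $\rho=0$ of a linear combination $\tilde I$ of complete contractions of
the curvature of $\tilde g$ and its covariant derivatives. Each contraction has
dimension $d$ and at least two curvature factors. See \cite[ch.~9]{FG}, which
builds on \cite{BEG}.

(iii) Every conformal class on $S^d$ close to the round one is the conformal
infinity of an Einstein metric $g_+$ on the ball, close to the hyperbolic
metric. Among such metrics it is unique up to diffeomorphisms that fix the
boundary. It is obtained from the implicit function theorem, and its
compactification depends smoothly on the boundary data in the H\"older norm
$C^{d-1,\gamma}$ \cite{GL,Biq,Lee}. For a smooth representative $g$ one can
write $g_+=y^{-2}(dy^2+g_y)$ near the boundary. Here $g_y$ agrees with $g_\rho$
at $\rho=-y^2/2$ up to $O(y^d\log y)$, and this estimate is stable under
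$y\partial_y$ and tangential derivatives \cite{FG,CDLS}.

(iv) The zeta regularized effective action of the conformal scalar is smooth
and diffeomorphism invariant near the round conformal class, and has a local
parity-even anomaly \cite{BO}. Its integral over the round sphere is
\cite{Diaz}
\[
\frac2{d!}\int_0^1d\nu\prod_{j=0}^{d/2-1}(\nu^2-j^2).
\]

The last integrand has constant sign, so the integral is not zero. On the round
sphere only the Euler term in (i) contributes to the integrated anomaly. Hence
the scalar has a nonzero Euler coefficient. By linearity it is then enough to
integrate a parity-even invariant $I$. We do this with a renormalized bulk
integral, following the idea of \cite{HS}. The relation between bulk and
boundary invariants has been used before in \cite{BD,CKLTY}.

With $\rho=-y^2/2$ and $s=uy$, the ambient metric is a cone,
\[
\tilde g=s^2g_+^0-ds^2,\qquad g_+^0=y^{-2}(dy^2+g_\rho).
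\]
The curvature of a cone is given by the deviation $\mathcal R$ of the curvature
of its base from that of hyperbolic space. Its connection differs from that of
the base by algebraic terms. Hence $\tilde I=s^{-d}I_+(g_+^0)$, where $I_+$ is
a universal scalar polynomial, at least quadratic in $\mathcal R$ and its
covariant derivatives of order at most $d-4$. On the other hand, homogeneity in
$u$ gives $\tilde I=u^{-d}(I+O(\rho))$. So $I_+(g_+^0)=y^d(I+O(y^2))$.

Each factor $\nabla^j\mathcal R$ has norm $O(y^2)$. By (iii) it changes by
$O(y^d\log y)$ when $g_+^0$ is replaced by $g_+$. There are at least two
factors, so
\[
I_+(g_+)\,dv_{g_+}=\big(I+O(y^2\log y)\big)\,\frac{dy}y\,dv_g .
\]
The only divergence is logarithmic, and the limit
\begin{equation}\label{WIbulk}
W_I[g]=\lim_{\varepsilon\to0}\Big(\int_{y>\varepsilon}I_+(g_+)\,dv_{g_+}
+\log\varepsilon\int_{S^d}I\,dv_g\Big)
\end{equation}
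exists. For the same reason $y$ may be replaced by any defining function such
that $y^2g_+$ induces $g$ on the boundary.

The functional $W_I$ is smooth in $g$. Indeed, for an Einstein metric
$\mathcal R$ is the Weyl tensor, whose components in the frame $y\partial$ are
$y^2$ times functions of class $C^{d-3,\gamma}$. Each covariant derivative
costs one derivative and brings a factor $y$. So the bulk integrand is
$y^{3-d}$ times a Taylor polynomial in $y$, plus a bounded remainder, and by
(iii) both depend smoothly on $g$.

The uniqueness in (iii) gives $\delta_\xi W_I=0$. Under $g\to e^{2\sigma}g$ the
metric $g_+$ and the density $I\,dv_g$ are unchanged, while $y\to e^\sigma y$.
The cutoff in (\ref{WIbulk}) moves to $y=\varepsilon e^{-\sigma}$, so
\[
W_I[e^{2\sigma}g]=W_I[g]+\int\sigma\,I\,dv_g .
\]
This integrates $I$. Conversely, if a functional exists, the Wess-Zumino
condition holds because Weyl transformations commute, and $\cA^\odd=0$ by case
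(b) of (B). We have proved the third result.

\medskip\noindent
{\bf (C)} \emph{Let $d\ge4$ be even and let $\cA$ be a local density of
dimension $d$ made of the metric. A smooth functional satisfying (\ref{WI})
exists on the metrics of $S^d$ whose conformal class is close to the round one
if and only if $\cA$ satisfies the Wess-Zumino condition and is parity-even.}

\medskip
This is a statement about generating functionals. It does not say that every
parity-even anomaly belongs to a unitary CFT.

\section{Conclusion}

We have determined when a parity-odd trace anomaly can occur, in every
dimension. Such an anomaly is a differential form in $d\lambda$, $F$ and the
curvature, and at lowest order it always has a dipole moment. The correlator
that could absorb this moment in the SCT identity has too few independent
vectors to be parity-odd. The moment therefore appears as the long range tail
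(\ref{A}). This rules out the anomaly for pure contact term correlators, for
theories on the sphere, for reflection positive theories whose e.m. tensor
creates no massless state, and for Weyl fermions in $d\ge4$. Of the two kinds
of pure contact term correlators proposed in \cite{BL}, only the CS kind
survives. For the metric in even $d\ge4$, the sphere imposes no other
restriction beyond the Wess-Zumino condition.

\end{document}
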